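\documentclass[a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage[british]{babel}
\usepackage{amssymb,mathtools}
\usepackage[hidelinks]{hyperref}
\newcommand{\A}{\mathcal{A}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\R}{\mathcal{R}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\pow}{\mathcal{P}}
\newcommand{\Fin}{\mathrm{Fin}}
\newcommand{\cc}{\mathfrak{c}}
\newcommand{\ii}{\mathfrak{i}}
\newcommand{\rr}{\mathfrak{r}}
\newcommand{\uu}{\mathfrak{u}}
\newcommand{\rest}{\mathbin{\upharpoonright}}
\newcommand{\abs}[1]{\lvert #1\rvert}
\newcommand{\Set}[2]{\{#1\mid #2\}}
\newcommand{\Seq}[2]{\langle #1\mid #2\rangle}
\DeclareMathOperator{\Fn}{Fn}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\id}{id}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
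\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\begin{document}
\title{Independence and ultrafilter numbers at uncountable cardinals}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract} We compare the reaping, independence, and ultrafilter numbers of a regular uncountable cardinal $\kappa$. We prove in ZFC that $\uu(\kappa)\le\ii(\kappa)^{\aleph_0}$, and that $\ii(\kappa)$ is at least the reaping number of the reduced power of $\pow(\kappa)/[\kappa]^{<\kappa}$ unless $\kappa$ carries a $\sigma$-complete ideal whose quotient is a Cohen algebra. With these bounds we evaluate the three numbers in suitable Cohen extensions. It follows that $\ii(\kappa)<\uu(\kappa)$ is consistent relative to a measurable cardinal and that $\rr(\kappa)<\ii(\kappa)$ is consistent relative to ZFC, which answers two questions of Fischer and Montoya.
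\end{abstract}

\maketitle

\section{Introduction}

Given a regular cardinal $\kappa$, a family of subsets of $\kappa$ is \emph{independent} if, whenever we take finitely many distinct members and replace some of them by their complements, the intersection has size $\kappa$. The least size $\ii(\kappa)$ of a maximal independent family and the least size $\uu(\kappa)$ of a base for a uniform ultrafilter are both bounded below by the reaping number $\rr(\kappa)$. For $\kappa=\omega$, Goldstern and Shelah~\cite{GS} proved the consistency of $\rr<\uu$, which Shelah~\cite{Sh} then improved to $\ii<\uu$. The study of $\ii(\kappa)$ for regular uncountable $\kappa$ was begun by Fischer and Montoya, who asked whether $\ii(\kappa)<\uu(\kappa)$ is consistent and whether $\rr(\kappa)<\ii(\kappa)$ is consistent \cite[Questions 43 and 44]{FM}. In this paper, we answer both questions affirmatively.

The first half of the paper is about inequalities provable in ZFC. Section~\ref{section:ind} reviews the connection between independent families and ideals. In Section~\ref{section:ult} we show that $\uu(\kappa)\le\ii(\kappa)^{\aleph_0}$ for every regular uncountable $\kappa$. Thus, when $\kappa^{\aleph_0}=\kappa$, the literal analogue $\kappa^+=\ii(\kappa)<\uu(\kappa)$ of Shelah's model cannot exist. We also prove that a maximal strongly independent family of size $\lambda$ on a strongly inaccessible $\kappa$ yields $\uu(\kappa)\le\lambda^{<\kappa}$.

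In Section~\ref{section:red} we turn to lower bounds, which come from the reduced power of the algebra $\pow(\kappa)/[\kappa]^{<\kappa}$. Its reaping number is at most $\uu(\kappa)$ unless $\kappa$ carries a $\sigma$-complete uniform ultrafilter, and it is at most $\ii(\kappa)$ unless $\kappa$ carries a $\sigma$-complete uniform ideal whose quotient is a Cohen algebra. Below the continuum the first exception is impossible, whereas the second is consistent, and this is what separates the two numbers.

Section~\ref{section:cohen} contains the consistency results. The closest earlier work makes one of these invariants smaller than $2^\kappa$: Raghavan and Shelah~\cite{RS} did so for $\uu(\kappa)$ by adding a singular number of Cohen reals, and Eskew and Fischer~\cite{EF}, building on Kunen~\cite{Ku}, showed that $\ii(\kappa)$ can be a singular cardinal below $2^\kappa$. Combining the method of \cite{EF,Ku} with our bounds, we show that adding $\lambda$ Cohen reals to a model in which $\kappa$ is measurable gives, for suitable $\lambda$,
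\[
\rr(\kappa)=\ii(\kappa)=\lambda\quad\text{and}\quad\uu(\kappa)=\lambda^{\aleph_0}.
\]
Hence $\ii(\kappa)<\uu(\kappa)$ is consistent and the bound of Section~\ref{section:ult} is attained. From stronger hypotheses, $\kappa$ can be a successor cardinal, or $\ii(\kappa)$ can be regular with $\uu(\kappa)$ arbitrarily large. No large cardinals are needed for $\rr(\omega_1)<\ii(\omega_1)$. In all these models $\kappa$ is below the continuum. For strongly inaccessible $\kappa$, we refute $\ii(\kappa)<\uu(\kappa)$ whenever $\ii(\kappa)^{\aleph_0}=\ii(\kappa)$, but we do not settle the remaining case.

\section{Independent families and density ideals}\label{section:ind}

We begin by fixing terminology and recalling the facts about independent families which we need. Throughout, $\kappa$ is a regular uncountable cardinal and $\cc=2^{\aleph_0}$. For $X,Y\subseteq\kappa$, we write $Y\subseteq^*X$ if $Y\setminus X$ is bounded, and we say that $X$ \emph{splits} $Y$ if both $Y\cap X$ and $Y\setminus X$ have size $\kappa$. Ideals are always proper. An ideal on $\kappa$ is \emph{uniform} if it contains all bounded sets, and an ultrafilter is \emph{uniform} if its dual ideal is.

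\begin{definition} A family $\R\subseteq[\kappa]^\kappa$ is \emph{reaping} if no subset of $\kappa$ splits all its members, and $\rr(\kappa)$ is the least size of a reaping family. A \emph{base} for an ultrafilter $U$ is a subfamily of $U$ such that each member of $U$ includes a member of the subfamily, and $\uu(\kappa)$ is the least size of a base for a uniform ultrafilter on $\kappa$.
\end{definition}

For a regular cardinal $\mu\le\kappa$, let $\Fn(\lambda,2,\mu)$ be the set of partial functions from $\lambda$ to $2$ of size less than $\mu$, ordered by reverse inclusion; its elements are called \emph{conditions}. Given an indexed family $\A=\Set{A_\alpha}{\alpha<\lambda}$ of subsets of $\kappa$ and a condition $s$, let
\[
A[s]=\Set{\xi<\kappa}{(\forall\alpha\in\dom(s))(\xi\in A_\alpha\iff s(\alpha)=1)}.
\]
The same notation applies to families denoted by other letters. For $X\subseteq\kappa$, let $D_X$ be the set of conditions $s$ such that $X$ does not split $A[s]$.

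\begin{definition} The family $\A$ is \emph{$\mu$-independent} if $\abs{A[s]}=\kappa$ for all $s\in\Fn(\lambda,2,\mu)$. Such a family is \emph{maximal} if $D_X$ is non-empty for every $X\subseteq\kappa$, and \emph{densely maximal} if $D_X$ is dense in $\Fn(\lambda,2,\mu)$ for every $X\subseteq\kappa$. We say \emph{independent} for $\omega$-independent and \emph{strongly independent} for $\kappa$-independent. The least size of a maximal independent family is denoted by $\ii(\kappa)$.
\end{definition}

Maximality in this sense is the same as maximality under inclusion, and it says precisely that the sets $A[s]$ form a reaping family.

\begin{remark}\label{remark:basic} Since bases of uniform ultrafilters are also reaping families, we have $\rr(\kappa)\le\ii(\kappa)\le2^\kappa$ and $\rr(\kappa)\le\uu(\kappa)\le2^\kappa$. The usual diagonalization gives $\kappa<\rr(\kappa)$; see \cite[Section 2]{FM}.
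\end{remark}

The next lemma goes back to Kunen; see also \cite{GS} and \cite[Section 2]{EF}. We include the proof because we work modulo bounded sets.

\begin{lemma}[Kunen~\cite{Ku}]\label{lemma:dense} If there is a maximal $\mu$-independent family of size $\lambda$ on $\kappa$, then there is a densely maximal one of the same size.
\end{lemma}
\begin{proof} Let $\Set{A_\alpha}{\alpha<\lambda}$ be maximal. Call a condition $s$ \emph{bad} if some $X_s\subseteq\kappa$ splits $A[r]$ for every condition $r\supseteq s$. Suppose that the bad conditions are dense, and let $E$ be a maximal antichain consisting of bad conditions. The sets $A[s]$, for $s\in E$, are pairwise disjoint, so $X=\bigcup_{s\in E}(X_s\cap A[s])$ agrees with $X_s$ on $A[s]$. Every condition $r$ is compatible with some $s\in E$, and then $X$ splits $A[r\cup s]$, hence also $A[r]$. This contradicts maximality.

Therefore some condition $t$ has no bad extension. A condition with domain $\lambda$ would be bad, so $\lambda\ge\mu$ and $\lambda\setminus\dom(t)$ has size $\lambda$. Identifying $A[t]$ with $\kappa$ by a bijection, we see that $\Set{A_\alpha\cap A[t]}{\alpha\in\lambda\setminus\dom(t)}$ is densely maximal.
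\end{proof}

Following \cite{EF,FM}, we attach to an independent family $\A$ its \emph{density ideal} $\id(\A)$. It consists of those $X\subseteq\kappa$ such that $A[s]\cap X$ is bounded for a dense set of $s\in\Fn(\lambda,2,\omega)$.

\begin{lemma}\label{lemma:ideal} If $\A$ is a densely maximal independent family, then:
\begin{enumerate}
\item\label{id1} $\id(\A)$ is a uniform ideal which contains none of the sets $A[s]$;
\item\label{id2} if $X\notin\id(\A)$, then $A[s]\subseteq^*X$ for some $s$;
\item\label{id3} if $E$ is a maximal antichain and $A[s]\cap X$ is bounded for all $s\in E$, then $X\in\id(\A)$.
\end{enumerate}
\end{lemma}
\begin{proof} The set of $s$ such that $A[s]\cap X$ is bounded is open, and the intersection of two dense open sets is dense. Together with independence, this gives \eqref{id1} and \eqref{id3}. If $X\notin\id(\A)$, there is a condition $t$ such that $\abs{A[s]\cap X}=\kappa$ for all $s\supseteq t$. Any $s\in D_X$ extending $t$ then witnesses \eqref{id2}.
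\end{proof}

In the other direction, a family which is maximal independent modulo an ideal can be converted into a maximal independent family, provided that the ideal has few generators. The argument is that of Eskew and Fischer~\cite[Section 3]{EF}, which in turn follows \cite{Ku}.

\begin{lemma}\label{lemma:absorb} Let $\lambda$ be an infinite cardinal and let $I$ be a uniform ideal on $\kappa$ with a cofinal subfamily of size at most $\lambda$. Suppose that $\Set{B_\alpha}{\alpha<\lambda}$ is such that:
\begin{itemize}
\item $B[s]\notin I$ for all $s\in\Fn(\lambda,2,\omega)$;
\item for every $X\subseteq\kappa$ there is $s\in\Fn(\lambda,2,\omega)$ with $B[s]\cap X\in I$ or $B[s]\setminus X\in I$.
\end{itemize}
Then $\ii(\kappa)\le\lambda$.
\end{lemma}
\begin{proof} Enumerate a cofinal subfamily of $I$ as $\Seq{N_\alpha}{\alpha<\lambda}$, listing each member infinitely often, and let $A_\alpha=B_\alpha\setminus N_\alpha$. Each $A[s]$ is equal to $B[s]$ modulo $I$, hence has size $\kappa$. Given $X\subseteq\kappa$, and replacing it with its complement if necessary, we find $s$ such that $A[s]\cap X\in I$. Choose $\alpha\notin\dom(s)$ with $A[s]\cap X\subseteq N_\alpha$. Then $A[s\cup\{\langle\alpha,1\rangle\}]$ is disjoint from $X$. Thus $\Set{A_\alpha}{\alpha<\lambda}$ is a maximal independent family.
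\end{proof}

\section{Ultrafilter bases}\label{section:ult}

Our aim here is to extract ultrafilter bases from maximal independent families. The first theorem counts antichains, as in the estimate for the cofinality of the density ideal in \cite[Section 3]{EF}.

\begin{theorem}\label{theorem:upper} $\uu(\kappa)\le\ii(\kappa)^{\aleph_0}$.
\end{theorem}
\begin{proof} Let $\lambda=\ii(\kappa)$ and, by Lemma~\ref{lemma:dense}, let $\A=\Set{A_\alpha}{\alpha<\lambda}$ be a densely maximal independent family. Let $U$ be any ultrafilter on $\kappa$ disjoint from $\id(\A)$; then $U$ is uniform.

Given $X\in U$, choose a maximal antichain $E\subseteq D_X$ and let
\[
H=\bigcup\Set{A[s]}{s\in E\text{ and }A[s]\subseteq^*X}.
\]
Since $\Fn(\lambda,2,\omega)$ is c.c.c., $E$ is countable. As $\kappa$ is regular and uncountable, there is $\gamma<\kappa$ such that $H\setminus\gamma\subseteq X$. For each $s\in E$, either $A[s]\subseteq H$ or $A[s]\cap X$ is bounded, so $X\setminus H\in\id(\A)$ by Lemma~\ref{lemma:ideal}.\eqref{id3}. It follows that $H\setminus\gamma\in U$.

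Each set $H\setminus\gamma$ obtained in this way is determined by a countable set of conditions and an ordinal below $\kappa$. Hence $U$ has a base of size at most $\lambda^{\aleph_0}\cdot\kappa=\lambda^{\aleph_0}$.
\end{proof}

Below, SCH stands for the singular cardinal hypothesis.

\begin{corollary}\label{corollary:upper}\leavevmode
\begin{enumerate}
\item\label{up1} If $\kappa^{\aleph_0}=\kappa$ and $\ii(\kappa)<\kappa^{+\omega}$, then $\uu(\kappa)\le\ii(\kappa)$.
\item\label{up2} Assume SCH and $\cc\le\kappa$. If $\ii(\kappa)<\uu(\kappa)$, then $\ii(\kappa)$ has countable cofinality and $\uu(\kappa)=\ii(\kappa)^+$.
\end{enumerate}
\end{corollary}
\begin{proof} Let $\lambda=\ii(\kappa)$. In \eqref{up1}, Hausdorff's formula gives $\lambda^{\aleph_0}=\lambda$. In \eqref{up2} we have $\lambda>\cc$, so $\lambda^{\aleph_0}$ is $\lambda^+$ if $\lambda$ has countable cofinality and $\lambda$ otherwise \cite[Theorem 5.22]{Je}. Now apply Theorem~\ref{theorem:upper}.
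\end{proof}

For a strongly independent family of size $\lambda$, antichains may have size $\kappa$, and counting them only leads to the trivial bound $\lambda^\kappa=2^\kappa$. We shall instead use a small part of each dense set, chosen so that finitely many such parts can always be met simultaneously. The idea comes from van Douwen's construction of remote points~\cite{vD} and from the endowments of Dow, Tall, and Weiss~\cite{DTW}.

\begin{lemma}\label{lemma:endow} Let $\mu$ be strongly inaccessible and let $D$ be dense in $\Fn(\lambda,2,\mu)$. Then there are an infinite cardinal $\nu<\mu$ and a set $E\subseteq D$ of size less than $\mu$ such that:
\begin{itemize}
\item every member of $E$ has size less than $\nu$;
\item every condition of size less than $\nu$ is compatible with a member of $E$.
\end{itemize}
\end{lemma}
\begin{proof} First, fix an infinite cardinal $\rho<\mu$. We define a continuous increasing sequence $\Seq{S_\eta}{\eta<\rho^+}$ of subsets of $\lambda$, starting with $S_0=\emptyset$. Given $S_\eta$, choose for each $t\colon S_\eta\to2$ an extension $d_{\eta,t}\in D$, and let $S_{\eta+1}$ be the union of the domains of these extensions. By inaccessibility, each $S_\eta$ has size less than $\mu$, and so does the set $E(\rho)$ of all conditions $d_{\eta,t}$. If $p$ is a condition of size at most $\rho$, then $\dom(p)$ is disjoint from $S_{\eta+1}\setminus S_\eta$ for some $\eta<\rho^+$. Taking $t\colon S_\eta\to2$ which extends $p\rest S_\eta$, we see that $p$ is compatible with $d_{\eta,t}\in E(\rho)$.

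Now let $\rho_0=\aleph_0$, and let $\rho_{n+1}<\mu$ be a cardinal greater than $\rho_n$ and than the size of every member of $E(\rho_n)$. Then $\nu=\sup_{n<\omega}\rho_n$ and $E=\bigcup_{n<\omega}E(\rho_n)$ are as required.
\end{proof}

\begin{theorem}\label{theorem:strong} Let $\mu\le\kappa$ be strongly inaccessible. If there is a maximal $\mu$-independent family of size $\lambda$ on $\kappa$, then $\uu(\kappa)\le\lambda^{<\mu}$. If moreover $\lambda^{<\mu}=\lambda$, then $\ii(\kappa)\le\lambda$.
\end{theorem}
\begin{proof} By Lemma~\ref{lemma:dense}, let $\A=\Set{A_\alpha}{\alpha<\lambda}$ be a densely maximal $\mu$-independent family. Since the sets $A[s]$ form a reaping family, we have $\kappa<\lambda^{<\mu}$. For each $X\subseteq\kappa$, apply Lemma~\ref{lemma:endow} to $D_X$ to obtain $\nu_X$ and $E_X$, and define
\[
G_X=\bigcup_{s\in E_X}A[s]\quad\text{and}\quad H_X=\bigcup\Set{A[s]}{s\in E_X\text{ and }A[s]\subseteq^*X}.
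\]
Since $\abs{E_X}<\kappa$, the sets $X\cap G_X$ and $H_X$ differ by a bounded set. Each $G_X$ and each $H_X$ is determined by fewer than $\mu$ conditions, so there are at most $\lambda^{<\mu}$ such sets.

Let $I$ consist of the subsets of $\kappa$ which are covered by a bounded set together with finitely many sets of the form $\kappa\setminus G_X$. We check that $A[p]\notin I$ for every finite condition $p$. Let $X_0,\dots,X_{k-1}\subseteq\kappa$ be listed so that $\nu_{X_0}\le\dots\le\nu_{X_{k-1}}$. Recursively choose $s_i\in E_{X_i}$ compatible with $p\cup\bigcup_{j<i}s_j$; this is possible because the latter condition has size less than $\nu_{X_i}$. Then
\[
A\Bigl[p\cup\bigcup_{i<k}s_i\Bigr]\subseteq A[p]\cap\bigcap_{i<k}G_{X_i},
\]
so the right-hand side has size $\kappa$, as needed.

Thus $I$ is a uniform ideal with a cofinal subfamily of size at most $\lambda^{<\mu}$, and every $X\subseteq\kappa$ is equal to $H_X$ modulo $I$. Any ultrafilter $U$ disjoint from $I$ is therefore generated by the dual filter of $I$ and the sets $H_X$ for $X\in U$. This proves $\uu(\kappa)\le\lambda^{<\mu}$.

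Suppose now that $\lambda^{<\mu}=\lambda$. By Zorn's lemma, extend $\A$ to a family which is maximal with the property that none of the sets given by finite conditions belongs to $I$. Its members are distinct modulo $I$ and $\abs{\pow(\kappa)/I}\le\lambda$, so it has size exactly $\lambda$. Lemma~\ref{lemma:absorb} gives $\ii(\kappa)\le\lambda$.
\end{proof}

In particular, for strongly inaccessible $\kappa$, a maximal family of size $\kappa^+$ implies $\uu(\kappa)=\kappa^+$, whether we use independence or strong independence. We do not know if the exponent in Theorem~\ref{theorem:upper} is ever needed at such cardinals.

\begin{question}\label{question:inacc} Is $\uu(\kappa)\le\ii(\kappa)$ for every strongly inaccessible $\kappa$?
\end{question}

\section{Reduced powers}\label{section:red}

We now look for lower bounds. The \emph{reaping number} $\rr(\B)$ of a Boolean algebra $\B$ is the least size of a set $R$ of non-zero elements such that, for each $b\in\B$, some member of $R$ lies below $b$ or below its complement. As usual, $\rr$ is the reaping number of $\pow(\omega)/\mathrm{fin}$. The \emph{reduced power} $\prescript{\omega}{}{\B}/\Fin$ is obtained from the product $\prescript{\omega}{}{\B}$ by identifying sequences which agree at all but finitely many places.

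\begin{definition} Let $\rr^*(\kappa)$ be the reaping number of the reduced power of the algebra $\pow(\kappa)/[\kappa]^{<\kappa}$.
\end{definition}

Explicitly, the non-zero elements of this reduced power are represented by sequences $\Seq{R_n}{n<\omega}$ of subsets of $\kappa$ with infinitely many terms of size $\kappa$. Such a sequence lies below $\Seq{X_n}{n<\omega}$ if and only if $R_n\subseteq^*X_n$ for all but finitely many $n$.

\begin{proposition}[{Brendle, Hru\v{s}\'ak, and Parente~\cite[Proposition 4.3]{BHP}}]\label{proposition:bhp} For every Boolean algebra $\B$ we have $\rr\le\rr(\prescript{\omega}{}{\B}/\Fin)$. In particular, $\rr\le\rr^*(\kappa)$.
\end{proposition}

The number $\rr^*(\kappa)$ also bounds $\rr(\kappa)$, and sometimes strictly.

\begin{lemma}\label{lemma:cof} $\rr(\kappa)\le\rr^*(\kappa)$, and the inequality is strict if $\rr(\kappa)$ has countable cofinality.
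\end{lemma}
\begin{proof} Let $\R=\bigcup_{n<\omega}\R_n$ be an increasing union of sets of sequences representing non-zero elements, with $\abs{\R_n}<\rr(\kappa)$ for all $n$. For both assertions, it suffices to show that $\R$ is not a witness for $\rr^*(\kappa)$. Choose $X_n\subseteq\kappa$ which splits the $n$-th term of each member of $\R_n$, whenever that term has size $\kappa$. If $\Seq{R_n}{n<\omega}\in\R$, then $X_n$ splits $R_n$ for infinitely many $n$. Hence no member of $\R$ lies below $\Seq{X_n}{n<\omega}$ or below its complement.
\end{proof}

In the next lemma we cut each member of a reaping family along a countable partition. The same device is applied to ultrafilters on complete c.c.c.\ algebras in \cite[Proposition 5.3]{BHP}.

\begin{lemma}\label{lemma:cut} Let $I$ be a uniform ideal such that $\kappa$ is a countable union of members of $I$. If $\R$ is a reaping family disjoint from $I$, then $\rr^*(\kappa)\le\abs{\R}$.
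\end{lemma}
\begin{proof} Partition $\kappa$ into countably many members of $I$. The union of the bounded pieces is bounded, so infinitely many pieces are unbounded. Merging the bounded pieces with an unbounded one, we obtain a partition $\Set{P_n}{n<\omega}\subseteq I$ into sets of size $\kappa$. Fix bijections $e_n\colon\kappa\to P_n$ and, for $R\in\R$, let $R_n=e_n^{-1}[R]$.

If only finitely many $R_n$ had size $\kappa$, then $R$ would be covered by a bounded set and finitely many $P_n$, contrary to $R\notin I$. So $\Seq{R_n}{n<\omega}$ represents a non-zero element of the reduced power. Given any sequence $\Seq{X_n}{n<\omega}$ of subsets of $\kappa$, let $X=\bigcup_{n<\omega}e_n[X_n]$ and take $R\in\R$ which is not split by $X$. If $R\subseteq^*X$, then $R_n\subseteq^*X_n$ for all $n$. Otherwise $R\subseteq^*\kappa\setminus X$, and $R_n\subseteq^*\kappa\setminus X_n$ for all $n$.
\end{proof}

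\begin{corollary}\label{corollary:ulower} If no uniform ultrafilter on $\kappa$ is $\sigma$-complete, then $\rr^*(\kappa)\le\uu(\kappa)$. In particular, this inequality holds whenever $\kappa\le\cc$.
\end{corollary}
\begin{proof} Apply Lemma~\ref{lemma:cut} to a base and the dual ideal of a uniform ultrafilter. For the last assertion, recall that every $\sigma$-complete ultrafilter on a set of reals is principal.
\end{proof}

For the independence number there is a different exceptional case. Let $\C_\lambda$ denote the \emph{Cohen algebra} on $\lambda$ generators, that is, the Boolean completion of $\Fn(\lambda,2,\omega)$.

\begin{theorem}\label{theorem:lower} If $\ii(\kappa)<\rr^*(\kappa)$, then there is a $\sigma$-complete uniform ideal $I$ on $\kappa$ such that $\pow(\kappa)/I$ is isomorphic to $\C_{\ii(\kappa)}$.
\end{theorem}
\begin{proof} Let $\lambda=\ii(\kappa)$ and let $\A=\Set{A_\alpha}{\alpha<\lambda}$ be a densely maximal independent family. Let $J$ be the collection of countable unions of members of $\id(\A)$. The sets $A[s]$ form a reaping family of size $\lambda$ disjoint from $\id(\A)$, so $\kappa\notin J$ by Lemma~\ref{lemma:cut}.

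The set of conditions $s$ such that $A[s]\in J$ is not dense. Otherwise it would include a maximal antichain $E$, necessarily countable; since $\kappa\setminus\bigcup_{s\in E}A[s]\in\id(\A)$ by Lemma~\ref{lemma:ideal}.\eqref{id3}, we would get $\kappa\in J$. So we may fix $t$ such that $A[s]\notin J$ for all $s\supseteq t$.

Let $I=\id(\A)\cap\pow(A[t])$, which is a uniform ideal on $A[t]$. If $X\subseteq A[t]$ is not in $I$, then $A[s]\subseteq^*X$ for some $s$ by Lemma~\ref{lemma:ideal}.\eqref{id2}. This $s$ is compatible with $t$, so we may assume that $s\supseteq t$; in particular $X\notin J$. Hence $I=J\cap\pow(A[t])$, which shows that $I$ is $\sigma$-complete. It also shows that the map sending $s\supseteq t$ to the class of $A[s]$ has dense range in $\pow(A[t])/I$. This map takes non-zero values and preserves order and incompatibility, and its domain is isomorphic to $\Fn(\lambda,2,\omega)$. The quotient is therefore c.c.c.\ and $\sigma$-complete, hence complete, and so it is isomorphic to $\C_\lambda$. It remains to identify $A[t]$ with $\kappa$.
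\end{proof}

We shall use the following classical results on ideals with c.c.c.\ quotient; proofs can be found in \cite[Chapters 10 and 22]{Je} and \cite{So}.

\begin{theorem}[Ulam; Tarski; Solovay]\label{theorem:ulam} Let $I$ be a $\sigma$-complete uniform ideal on $\kappa$ such that $\pow(\kappa)/I$ is c.c.c., and let $\delta\le\kappa$ be the least number of members of $I$ whose union is not in $I$. Then $\delta$ is weakly inaccessible, and measurable in an inner model. If $\pow(\kappa)/I$ is atomless, then $\delta\le\cc$.
\end{theorem}

\begin{corollary}\label{corollary:strength} Suppose that either $\ii(\kappa)<\rr$, or $\rr(\kappa)=\ii(\kappa)$ and this cardinal has countable cofinality. Then some weakly inaccessible cardinal $\delta\le\min\{\kappa,\cc\}$ is measurable in an inner model.
\end{corollary}
\begin{proof} By Proposition~\ref{proposition:bhp} or Lemma~\ref{lemma:cof}, respectively, we have $\ii(\kappa)<\rr^*(\kappa)$. Cohen algebras are atomless and c.c.c., so Theorems~\ref{theorem:lower} and~\ref{theorem:ulam} apply.
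\end{proof}

\begin{remark} By Corollaries~\ref{corollary:upper}.\eqref{up2} and~\ref{corollary:strength}, CH and SCH together rule out $\rr(\kappa)=\ii(\kappa)<\uu(\kappa)$ at every regular uncountable $\kappa$.
\end{remark}

\section{Cohen extensions}\label{section:cohen}

In this last section we evaluate the three invariants after adding Cohen reals. The number of reals to be added must satisfy a covering condition.

\begin{definition} A cardinal $\lambda>2^\kappa$ is \emph{$\kappa$-suitable} if there is a family $\F\subseteq\prescript{\kappa}{}{\lambda}$ of size $\lambda$ such that the graph of every function from $\kappa$ to $\lambda$ is covered by the graphs of countably many members of $\F$.
\end{definition}

\begin{lemma}\label{lemma:suitable} If $\theta>\kappa$ is a strong limit cardinal of countable cofinality, then both $\theta$ and $\theta^+$ are $\kappa$-suitable.
\end{lemma}
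\begin{proof} There are exactly $\theta$ functions from $\kappa$ to $\theta$ with bounded range, and they witness that $\theta$ is $\kappa$-suitable. For each ordinal $\gamma$ with $\theta\le\gamma<\theta^+$, transport this family to $\prescript{\kappa}{}{\gamma}$ along a bijection from $\theta$ to $\gamma$. Since every function from $\kappa$ to $\theta^+$ has bounded range, the union of the resulting families is a witness for $\theta^+$.
\end{proof}

From now on, $\lambda$ is $\kappa$-suitable in the ground model $V$, and $c\colon\lambda\to2$ is generic for $\PP=\Fn(\lambda,2,\omega)$. Counting nice names shows that $V[c]$ satisfies $\cc=\lambda^{\aleph_0}$ and $2^\kappa=\lambda^\kappa$, and that these powers of $\lambda$ have the same values as in $V$. The reaping numbers are computed by standard arguments, which we give in full.

\begin{lemma}\label{lemma:reap} In $V[c]$ we have $\rr=\lambda^{\aleph_0}$ and $\rr(\kappa)=\lambda$.
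\end{lemma}
\begin{proof} Let $\Set{x_i}{i<\rho}$ be a family of infinite subsets of $\omega$ in $V[c]$, where $\rho<\lambda^{\aleph_0}$. Using nice names, we find in $V$ a sequence $\Seq{S_i}{i<\rho}$ of countable subsets of $\lambda$ such that $x_i\in V[c\rest S_i]$. Work in $V$ for the moment. The branches of the tree $\prescript{<\omega}{}{\lambda}$ yield a family of $\lambda^{\aleph_0}$ countably infinite subsets of $\lambda$ with pairwise finite intersections. Each $S_i$ has infinite intersection with at most $2^{\aleph_0}$ of them, and $\rho\cdot2^{\aleph_0}<\lambda^{\aleph_0}$. So there is an injective sequence $\Seq{\beta_n}{n<\omega}$ in $\lambda$ whose range meets every $S_i$ in a finite set. As $c\rest(\lambda\setminus S_i)$ is generic over $V[c\rest S_i]$, the set $\Set{n<\omega}{c(\beta_n)=1}$ and its complement both meet $x_i$ in an infinite set. Hence $\rr=\lambda^{\aleph_0}$.

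Similarly, a family of fewer than $\lambda$ subsets of $\kappa$ is included in $V[c\rest S]$ for some $S\in V$ of size less than $\lambda$. If $f\colon\kappa\to\lambda\setminus S$ is an injection in $V$, then $\Set{\xi<\kappa}{c(f(\xi))=1}$ splits every unbounded subset of $\kappa$ in $V[c\rest S]$. Hence $\lambda\le\rr(\kappa)$.

For the reverse inequality, since $\abs{\PP}=\lambda$, we may regard the family $\F$ witnessing suitability as consisting of functions from $\kappa$ to $\PP$. For $f\in\F$ and $Z\in\pow(\kappa)\cap V$, let
\[
R_{f,Z}=\Set{\xi\in Z}{f(\xi)\subseteq c}.
\]
There are at most $\lambda$ such sets. Given $X\subseteq\kappa$ in $V[c]$, a nice name for $X$ provides a set $Z\subseteq\kappa$ and a sequence of functions $g_m\colon\kappa\to\PP$, both in $V$, such that
\[
X=\Set{\xi\in Z}{(\exists m<\omega)(g_m(\xi)\subseteq c)}.
\]
In $V$, cover the graph of $g_m$ by functions $f_{m,l}\in\F$ for $l<\omega$, and let $Z_{m,l}$ be the set of $\xi\in Z$ with $g_m(\xi)=f_{m,l}(\xi)$. Then $X$ is the union of the countably many sets $R_{f_{m,l},Z_{m,l}}$, so if $X$ has size $\kappa$, then so does one of them. It follows that the sets $R_{f,Z}$ of size $\kappa$ form a reaping family.
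\end{proof}

The next proposition follows the method of Kunen~\cite{Ku} and of Eskew and Fischer~\cite{EF}. In place of Foreman's duality theorem, which is used in \cite{EF}, we exhibit the generators of the quotient algebra directly.

\begin{proposition}\label{proposition:small} If $\kappa$ carries a $\sigma$-complete uniform ultrafilter in $V$, then $\ii(\kappa)\le\lambda$ in $V[c]$.
\end{proposition}
\begin{proof} In $V$, let $U$ be such an ultrafilter. Let $F\subseteq\prescript{\kappa}{}{\lambda}$ contain exactly one function from each equivalence class modulo $U$, except for the classes of the constant functions. By $\sigma$-completeness, every class meets the family $\F$ witnessing suitability, so $\abs{F}\le\lambda$. Since there are $\lambda$ injections from $\kappa$ to $\lambda$ with pairwise disjoint ranges, in fact $\abs{F}=\lambda$.

In $V[c]$, let $I$ consist of the subsets of $\kappa$ which are disjoint from some member of $U$. This is a uniform ideal with a cofinal subfamily of size at most $(2^\kappa)^V<\lambda$. For $f\in F$, let
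\[
B_f=\Set{\xi<\kappa}{c(f(\xi))=1}.
\]
We verify the hypotheses of Lemma~\ref{lemma:absorb} for $\Set{B_f}{f\in F}$, where conditions are now finite partial functions from $F$ to $2$.

\begin{claim}\label{claim:ind} $B[s]\notin I$ for every $s$.
\end{claim}
\begin{proof}[Proof of Claim~\ref{claim:ind}] Let $Z\in U$ and $p\in\PP$. The functions in $\dom(s)$ are pairwise inequivalent and non-constant modulo $U$, so there is $\xi\in Z$ such that the ordinals $f(\xi)$, for $f\in\dom(s)$, are distinct and lie outside $\dom(p)$. Then $p\cup\Set{\langle f(\xi),s(f)\rangle}{f\in\dom(s)}$ forces that $\xi\in B[s]$. By genericity, $B[s]$ meets every member of $U$.
\end{proof}

\begin{claim}\label{claim:dense} If $X\subseteq\kappa$ is not in $I$, then $B[s]\setminus X\in I$ for some $s$.
\end{claim}
\begin{proof}[Proof of Claim~\ref{claim:dense}] Working in $V$, suppose that $p$ forces $\dot X\notin\dot I$. Let $Z$ be the set of $\xi<\kappa$ for which some $p_\xi\supseteq p$ forces $\xi\in\dot X$. Since $p$ forces $\dot X\subseteq Z$, we have $Z\in U$. By $\sigma$-completeness, we may shrink $Z$ within $U$ so that, for some fixed $k<\omega$ and $\varepsilon_0,\dots,\varepsilon_{k-1}\in2$, and all $\xi\in Z$,
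\[
p_\xi\setminus p=\Set{\langle g_i(\xi),\varepsilon_i\rangle}{i<k},\quad\text{where }g_0(\xi)<\dots<g_{k-1}(\xi).
\]
Shrinking $Z$ again, we find $K\subseteq k$ such that on $Z$ the function $g_i$ has a constant value $\gamma_i$ if $i\in K$, and coincides with some $f_i\in F$ if $i\in k\setminus K$. The functions $f_i$ are distinct, because they differ everywhere on $Z$. Let
\[
q=p\cup\Set{\langle\gamma_i,\varepsilon_i\rangle}{i\in K}\quad\text{and}\quad s=\Set{\langle f_i,\varepsilon_i\rangle}{i\in k\setminus K}.
\]
Then $q$ is a condition, as it is included in $p_\xi$ for $\xi\in Z$. If $q\subseteq c$ and $\xi\in B[s]\cap Z$, then $p_\xi\subseteq c$. Thus $q$ forces that $B[s]\cap Z\subseteq\dot X$, and the claim follows by genericity.
\end{proof}

For $X\in I$, the empty condition $s$ satisfies $B[s]\cap X\in I$. Together with the two claims, this allows us to apply Lemma~\ref{lemma:absorb}.
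\end{proof}

We can now put the bounds together.

\begin{theorem}\label{theorem:main} Let $\lambda$ be $\kappa$-suitable and let $c$ be generic for $\Fn(\lambda,2,\omega)$.
\begin{enumerate}
\item\label{main1} If $\kappa$ carries a $\sigma$-complete uniform ultrafilter in $V$, then in $V[c]$
\[
\rr(\kappa)=\ii(\kappa)=\lambda\quad\text{and}\quad\uu(\kappa)=\lambda^{\aleph_0}.
\]
\item\label{main2} If $\kappa$ carries no such ultrafilter and CH holds in $V$, then in $V[c]$
\[
\rr(\kappa)=\lambda\quad\text{and}\quad\lambda^{\aleph_0}\le\min\{\ii(\kappa),\uu(\kappa)\}.
\]
\end{enumerate}
\end{theorem}
\begin{proof} In $V[c]$ we have $\kappa\le\cc$. Hence Lemma~\ref{lemma:reap}, Proposition~\ref{proposition:bhp}, and Corollary~\ref{corollary:ulower} give, in both cases,
\begin{equation}\label{eq:chain}
\rr(\kappa)=\lambda\quad\text{and}\quad\lambda^{\aleph_0}=\rr\le\rr^*(\kappa)\le\uu(\kappa).
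\end{equation}

\eqref{main1} Remark~\ref{remark:basic} and Proposition~\ref{proposition:small} yield $\ii(\kappa)=\lambda$, and then $\uu(\kappa)\le\lambda^{\aleph_0}$ by Theorem~\ref{theorem:upper}.

\eqref{main2} Suppose that $\ii(\kappa)<\lambda^{\aleph_0}$ in $V[c]$. By \eqref{eq:chain} and Theorem~\ref{theorem:lower}, there are $p\in\PP$ and a name $\dot I$ such that $p$ forces $\dot I$ to be a $\sigma$-complete uniform ideal on $\kappa$ with c.c.c.\ quotient. In $V$, let $J$ be the set of $X\subseteq\kappa$ such that $p$ forces $\check X\in\dot I$. Then $J$ is a $\sigma$-complete uniform ideal.

Let $\Seq{X_\eta}{\eta<\omega_1}\in V$ be a sequence of pairwise disjoint subsets of $\kappa$. Then $p$ forces that $\Set{\eta<\omega_1}{X_\eta\notin\dot I}$ is countable. Since $\PP$ is c.c.c., $p$ forces this set to be included in a fixed countable ordinal, so some $X_\eta$ belongs to $J$. By $\sigma$-completeness, an antichain of size $\aleph_1$ in $\pow(\kappa)/J$ would have pairwise disjoint representatives; hence $\pow(\kappa)/J$ is c.c.c. Under CH no cardinal $\delta\le\cc$ is weakly inaccessible, so by Theorem~\ref{theorem:ulam} the quotient has an atom, represented by some $Y\subseteq\kappa$. But then $\Set{X\subseteq\kappa}{Y\setminus X\in J}$ is a $\sigma$-complete uniform ultrafilter in $V$, a contradiction.
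\end{proof}

To make $\ii(\kappa)$ regular and the gap large, we need a ground model in which SCH fails.

\begin{theorem}[{Gitik and Magidor~\cite{GM}; see \cite[Section 3]{Gi}}]\label{theorem:gm} Assume GCH and let $\theta$ be a strong cardinal. For every cardinal $\chi$ there is a cardinal-preserving forcing extension, with no new bounded subsets of $\theta$, in which $\theta$ has countable cofinality and $2^\theta\ge\chi$.
\end{theorem}

Our answers to the questions of Fischer and Montoya are obtained by specifying the ground model.

\begin{corollary}\label{corollary:final}\leavevmode
\begin{enumerate}
\item\label{f1} Relative to a measurable cardinal, it is consistent that some regular uncountable $\kappa$ satisfies
\[
\rr(\kappa)=\ii(\kappa)=\kappa^{+\omega}<\uu(\kappa)=\kappa^{+\omega+1}.
\]
\item\label{f2} Relative to a strongly compact cardinal, it is consistent that $\ii(\kappa)<\uu(\kappa)$ for a successor cardinal $\kappa$.
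\item\label{f3} Relative to a strong cardinal, it is consistent that $\rr(\kappa)=\ii(\kappa)$ is regular and $\uu(\kappa)$ is arbitrarily large.
\item\label{f4} Relative to ZFC, it is consistent that $\rr(\omega_1)=\aleph_\omega<\ii(\omega_1)=\aleph_{\omega+1}$.
\end{enumerate}
\end{corollary}
\begin{proof} In each case, the chosen $\lambda$ is $\kappa$-suitable by Lemma~\ref{lemma:suitable}.

\eqref{f1} Start with a model of GCH in which $\kappa$ is measurable, and apply Theorem~\ref{theorem:main}.\eqref{main1} with $\lambda=\kappa^{+\omega}$.

\eqref{f2} Let $\delta$ be strongly compact and let $\lambda>\delta$ be a strong limit cardinal of countable cofinality, so that $\lambda<\lambda^{\aleph_0}$. For every regular $\kappa\ge\delta$, the co-bounded filter on $\kappa$ extends to a $\delta$-complete ultrafilter. By Theorem~\ref{theorem:main}.\eqref{main1}, in $V[c]$ we have $\ii(\kappa)<\uu(\kappa)$ simultaneously for all regular $\kappa$ with $\delta\le\kappa<\lambda$.

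\eqref{f3} Assume GCH, let $\theta$ be strong, and fix a measurable $\kappa<\theta$. Given $\chi$, take as ground model the extension provided by Theorem~\ref{theorem:gm}. There $\kappa$ is still measurable and $\theta$ is a strong limit of countable cofinality, so $\theta^{\aleph_0}=2^\theta\ge\chi$. Theorem~\ref{theorem:main}.\eqref{main1} with $\lambda=\theta^+$ gives $\rr(\kappa)=\ii(\kappa)=\theta^+$ and $\uu(\kappa)\ge\chi$.

\eqref{f4} Assume GCH and apply Theorem~\ref{theorem:main}.\eqref{main2} with $\kappa=\omega_1$ and $\lambda=\aleph_\omega$. In the extension, $\lambda^{\aleph_0}=2^{\aleph_1}=\aleph_{\omega+1}$.
\end{proof}

In the model of Corollary~\ref{corollary:final}.\eqref{f1}, the number $\ii(\kappa)$ is smaller even than the classical reaping number $\rr$. In view of Corollary~\ref{corollary:strength}, both this inequality and the constellation displayed in \eqref{f1} are equiconsistent with the existence of a measurable cardinal.

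\end{document}
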